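\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\bar\partial}
\newcommand{\CP}{\mathbb{CP}}

\title{Rigidity and Morse index of the Koiso--Cao soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Koiso--Cao soliton on $\CP^2\#\overline{\CP^2}$ is isolated among all shrinking Ricci solitons, with no K\"ahler or symmetry assumption, and that its Morse index for Perelman's entropy is four. More generally, we express the index and the nullity of every compact shrinking K\"ahler--Ricci soliton of real dimension four in terms of one operator on functions. As an application, both the Koiso--Cao soliton and the Wang--Zhu soliton are backward limits of non-K\"ahler ancient Ricci flows.
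\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

On a compact manifold $M$, consider the normalized Ricci flow
\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2\Ric(g)+2g .
\end{equation}
Its fixed points modulo diffeomorphisms are the shrinking Ricci solitons,
\begin{equation}\label{sol}
\Ric(g)+\nabla^2f=g .
\end{equation}
Up to scaling, they are the critical points of Perelman's entropy $\nu$ \cite{Pe}. We write $(\cdot,\cdot)$ for the inner product of $L^2(e^{-f}dV)$ and put $X=\nabla f$. On symmetric $2$-tensors, let
$$\Delta_f=\Delta-\nabla_X,\qquad \dv_fh=\dv h-h(X,\cdot),\qquad Dh=-\Delta_fh-2\Rm(h),$$
where the sign convention is $\Rm(g)=\Ric$. By \cite{CHI}, \cite{CZ}, the second variation of $\nu$ vanishes on $\Ric$ and on the Lie derivatives $L_Vg$. On the orthogonal complement
$$\mathcal V=\{h\mid \dv_fh=0,\ (h,\Ric)=0\}$$
it is a negative multiple of $(Dh,h)$. The \emph{index} of the soliton is the number of negative eigenvalues of $D$ on $\mathcal V$. The kernel of $D$ on $\mathcal V$ is the space of infinitesimal solitonic deformations, and its dimension is the \emph{nullity}. The soliton is called \emph{rigid} if every shrinking soliton sufficiently close to $g$ in the $C^\infty$ topology is isometric to a multiple of $g$.

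Which solitons are rigid is a basic question about the singularity models of the Ricci flow (cf. \cite{PS}, \cite{Kr1}, \cite{LZ}). In this paper we answer it for the first known compact soliton which is not Einstein, the K\"ahler--Ricci soliton of Koiso \cite{Ko2} and Cao \cite{Ca} on the blow-up of $\CP^2$ at one point.

\begin{theo}[Main Theorem]\label{main}
The Koiso--Cao soliton on $\CP^2\#\overline{\CP^2}$ has nullity $0$, and it is rigid. Its index is $4$. One unstable direction comes from changing the K\"ahler class. The other three span a copy of the adjoint representation of $SU(2)$, and no nonzero element of this copy is tangent to a curve of K\"ahler metrics.
\end{theo}

In dimension four, rigidity was proved for $\CP^2$ by Kr\"oncke \cite{Kr1} and for $S^2\times S^2$ by Sun and Zhu \cite{SZ}. For the noncompact blowdown soliton, see Naff--Ozuch \cite{NO1} and Kim--Ozuch \cite{KO}. Hall and Murphy \cite{HM1} proved that a K\"ahler--Ricci soliton with $h^{1,1}\ge2$ is unstable, extending an observation of \cite{CHI}. This gives the first of the four directions above. They studied variations of the complex structure in \cite{HM2}. Uniqueness of the Koiso--Cao soliton among non-Einstein solitons of cohomogeneity one on $\CP^2\#\overline{\CP^2}$ is obtained in \cite{Cl}. To our knowledge, its rigidity without symmetry and the value of its index were open.

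The main step is to replace the system $D$ by a scalar operator. This is the Laplacian for the \emph{reversed} weight $e^{f}dV$,
\begin{equation}\label{A}
Aw=-\Delta w-\langle\nabla f,\nabla w\rangle .
\end{equation}

\begin{theo}\label{red}
Let $(M,g,J,f)$ be a compact K\"ahler surface satisfying \eqref{sol}. Then, counting eigenvalues with multiplicity,
\begin{align*}
\operatorname{index}&=b_2(M)-1+\#\{\text{eigenvalues of $A$ in }(0,2)\},\\
\operatorname{nullity}&=\dim\ker(A-2)+2\dim_{\mathbb C}H^1(M,T^{1,0}M).
\end{align*}
\end{theo}

We split tensors into $J$-invariant and $J$-anti-invariant parts. This was done by Koiso \cite{Ko1} and Dai--Wang--Wei \cite{DWW} for K\"ahler--Einstein metrics, and in \cite{HM1}, \cite{NO2}, \cite{LT} for solitons. On a shrinking soliton which is not Einstein, the Weitzenb\"ock formulas of these papers do not determine the sign of $D$ on either part. We instead count eigenvalues along Dolbeault complexes, in the manner of Witten \cite{Wi}. The sharp lower bound $2$ for the nonzero eigenvalues of $-\Delta_f$, whose equality case consists of potentials of holomorphic vector fields (\cite{Fu}, \cite[Lemma 2.2]{Zh}), shows that the contribution of functions cancels against the gauge directions. What remains is the contribution of top-degree forms, and this is the spectrum of $A$.

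The only other compact non-Einstein K\"ahler--Ricci soliton in this dimension is the one of Wang and Zhu \cite{WZ} on $\CP^2\#2\overline{\CP^2}$. We show that it also has a non-K\"ahler unstable direction. We do not determine its nullity.

Theorem \ref{red} is proved in Section 1 and Theorem \ref{main} in Section 2. Section 3 treats the Wang--Zhu soliton. In Section 4 we construct non-K\"ahler ancient solutions of \eqref{flow} as an application. Section 5 is an appendix containing two Weitzenb\"ock computations.

\section{Reduction to an operator on functions}

In this section $(M,g,J,f)$ is a compact K\"ahler surface satisfying \eqref{sol}, with K\"ahler form $\omega$. We use the following standard facts. The surface $M$ is del Pezzo. The field $JX$ is a holomorphic Killing field. The scalar curvature $R=4-\Delta f$ is positive \cite{Iv}. Finally, $\dv_f\Ric=0$ and $D\Ric=-2\Ric$ \cite{CZ}.

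Let $\Delta_L$ be the Lichnerowicz Laplacian, with leading term $\nabla^*\nabla$. On covariant tensors put $\Box=\Delta_L+L_X$. By \eqref{sol}, on tensors of rank $r$,
\begin{equation}\label{box}
\Box T=-\Delta_fT+rT+CT,\qquad
(CT)_{a_1\dots a_r}=-\sum_{i\ne j}R_{a_iba_jc}\,T_{a_1\dots b\dots c\dots a_r},
\end{equation}
where $b$ and $c$ occupy the $i$-th and $j$-th slots. Thus $D=\Box-2$ on symmetric $2$-tensors, and we define $D=\Box-2$ on all tensors. This operator is real, elliptic and self-adjoint. It commutes with permutations of the slots and, since $g$ is K\"ahler, with the action of $J$ in each slot. In particular, $h\mapsto h(J\cdot,\cdot)$ identifies $D$ on $J$-invariant symmetric tensors with $D$ on $(1,1)$-forms.

On differential forms, Cartan's formula gives $\Box=d\delta_f+\delta_fd$, where $\delta_f=\delta+\iota_X$ is the adjoint of $d$. So $\Box$ commutes with $d$. As it preserves types, it commutes with $\partial$ and $\db$.

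The first lemma is known (cf. \cite{CZ}).

\begin{lem}\label{gauge}
For every vector field $V$ we have $D(L_Vg)=L_{DV}g$. Hence $D$ preserves the orthogonal splitting of symmetric tensors into $\ker\dv_f$ and $\{L_Vg\}$. If $V$ is a Killing field, then $DV=0$.
\end{lem}

\begin{proof}
We identify vector fields with $1$-forms, so $DV=-\Delta_fV-V$. With $\dv_fV=\dv V-V(f)$, equation \eqref{sol} gives
\begin{equation}\label{divL}
\dv_f(L_Vg)=-DV+\nabla\dv_fV .
\end{equation}
The linearization of \eqref{sol} in the direction $(h,u)$ is
$$\tfrac12Dh+\tfrac12L_{\dv_fh}\,g+\nabla^2(u-\tfrac12\operatorname{tr}h)=0 .$$
By diffeomorphism invariance, it is satisfied by $(L_Vg,V(f))$. Inserting \eqref{divL} gives the first claim. A Killing field preserves $f$, so $\dv_fV=0$, and \eqref{divL} gives the last claim.
\end{proof}

Let $E^q=\Lambda^{0,q}\otimes T^{1,0}M$. We identify it with $\Lambda^{0,q}\otimes\Lambda^{0,1}$ by the metric, so that $D$ acts on its sections. Let $\db_f^*$ be the adjoint of the Dolbeault operator of $T^{1,0}M$, and put $W=-\sqrt{-1}L_{JX}$. The operator $W$ is symmetric and commutes with $D$ and $\db$. The next lemma is proved in the Appendix.

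\begin{lem}\label{weitz}
{\rm (i)} On $E^q$ we have $D=2(\db\db_f^*+\db_f^*\db)+W$. In particular, $D$ commutes with $\db:\Gamma(E^q)\to\Gamma(E^{q+1})$.

{\rm (ii)} On $E^2$ we have $(D\varphi,\varphi)\ge(R\varphi,\varphi)$. In particular, $D>0$ on $E^2$.
\end{lem}

The following form of Futaki's eigenvalue estimate \cite{Fu} needs no invariance under $JX$. It appears in \cite[Lemma 2.2]{Zh}, and we include a proof in our normalization.

\begin{lem}\label{gap}
On functions, $\Box=-\Delta_f$ has no eigenvalue in $(0,2)$. If $\Box u=2u$, then $\nabla^{1,0}u$ is holomorphic.
\end{lem}

\begin{proof}
Consider the complex eigenspace of an eigenvalue $\mu\in(0,2]$. Since $W\bar u=-\overline{Wu}$, the spectrum of $W$ on this space is symmetric about $0$. Let $u\neq0$ be an element with $Wu=su$ and $s\ge0$. The section $Z=\nabla^{1,0}u$ of $E^0$ corresponds to $\db u\ne0$, so $DZ=(\mu-2)Z$. By Lemma \ref{weitz},
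$$(\mu-2)\|Z\|^2=2\|\db Z\|^2+s\|Z\|^2 .$$
Hence $\mu=2$, $s=0$ and $\db Z=0$. In particular $W$ vanishes on the whole eigenspace, so the conclusion applies to all of its elements.
\end{proof}

Let $\Box^-=\Delta_L-L_X$ be the Hodge Laplacian for the measure $e^fdV$. It equals $A$ on functions, and it also commutes with $\partial$ and $\db$. Its codifferential is $\delta_{-f}=e^{-f}\delta e^{f}$, while $\delta_f=e^f\delta e^{-f}$. Therefore $\alpha\mapsto e^f{*\alpha}$ intertwines $d$ with $\pm\delta_f$ and $\delta_{-f}$ with $\pm d$, and
\begin{equation}\label{star}
\Box(e^f{*\alpha})=e^f{*\Box^-\alpha}.
\end{equation}

\begin{prop}\label{count}
For $\kappa\le0$, let $N(\kappa)$ be the dimension of the space of real symmetric tensors with $\dv_fh=0$ and $Dh=\kappa h$. Then $N(-2)=b_2(M)$, and
\begin{align*}
N(\kappa)&=\dim\ker(A-\kappa-2)\qquad\text{if }\kappa\ne-2,0,\\
N(0)&=\dim\ker(A-2)+2\dim_{\mathbb C}H^1(M,T^{1,0}M).
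\end{align*}
\end{prop}

\begin{proof}
Fix $\kappa\le0$. For a complex tensor bundle $F$, let $n(F)$ be the dimension of the $\kappa$-eigenspace of $D$ on $F$, and put $n^{p,q}=n(\Lambda^{p,q})$. By conjugation, $n^{p,q}=n^{q,p}$. In each Dolbeault complex below, the spectral projections of $D$ commute with $\db$. So the $\kappa$-eigenspaces form a finite dimensional complex, whose cohomology is the $\kappa$-eigenspace of the induced action of $D$ on Dolbeault cohomology.

\emph{Step 1.} On $(0,2)$-forms the term $C$ in \eqref{box} vanishes, by the symmetries of the K\"ahler curvature tensor. Hence $D=-\Delta_f$ there. Since $c_1(M)>0$, there is no nonzero parallel $(0,2)$-form, and so
\begin{equation}\label{n02}
n^{0,2}=n^{2,0}=0 .
\end{equation}
Let $h^q$ be the dimension of the $\kappa$-eigenspace in $H^q(M,T^{1,0}M)$. We have $E^0=\Lambda^{0,1}$ and $E^1=S^{0,2}\oplus\Lambda^{0,2}$, where $S^{0,2}$ is the symmetric square of $\Lambda^{0,1}$. By Lemma \ref{weitz}, $n(E^2)=0$. Taking the Euler characteristic gives
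$$n(S^{0,2})=n^{0,1}-h^0+h^1 .$$
The complexified bundle of symmetric tensors is $\Lambda^{1,1}\oplus S^{0,2}\oplus\overline{S^{0,2}}$. By Lemma \ref{gauge}, the Lie derivatives contribute $2n^{0,1}-k$ to its $\kappa$-eigenspace. Here $k$ is the dimension of the space of Killing fields if $\kappa=0$, and $k=0$ otherwise. Thus
\begin{equation}\label{N1}
N(\kappa)=n^{1,1}-2h^0+2h^1+k .
\end{equation}

If $X=0$, then $D$ acts as zero on $H^1(M,T^{1,0}M)$ by Lemma \ref{weitz}. If $X\ne0$, then $M$ has a nonzero holomorphic vector field, so it has degree at least $6$ and $H^1(M,T^{1,0}M)=0$. In both cases $h^1=0$ for $\kappa<0$, and $h^1=\dim H^1(M,T^{1,0}M)$ for $\kappa=0$.

\emph{Step 2.} Let $\kappa=-2$. On $1$-forms $\Box=-\Delta_f+1>0$, so $h^0\le n^{0,1}=0$. By the Hodge theorem for $\Box$ and \eqref{n02}, $n^{1,1}=b_2(M)$. So \eqref{N1} gives $N(-2)=b_2(M)$.

\emph{Step 3.} Let $\kappa\ne-2$. Every class in $H^{p,q}(M)$ has a $d$-closed representative $\alpha$. The form $\Box\alpha=d\delta_f\alpha$ is exact and of pure type, hence $\db$-exact by the $\partial\db$-lemma. So $D$ acts as $-2$ on $H^{p,q}(M)$, and the complex of $\kappa$-eigenspaces in $\Lambda^{p,\bullet}$ is exact. Taking $p=0,2,1$ and using \eqref{n02}, we get
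$$n^{0,1}=n^{0,0},\qquad n^{2,1}=n^{2,2},\qquad n^{1,1}=n^{1,0}+n^{1,2}=n^{0,0}+n^{2,2}.$$
By \eqref{star}, $n^{2,2}=\dim\ker(A-\kappa-2)$. In view of \eqref{N1}, it remains to prove
\begin{equation}\label{cancel}
n^{0,0}-2h^0+k=0 .
\end{equation}

If $\kappa<0$, then $n^{0,0}=0$ by Lemma \ref{gap}, so $h^0\le n^{0,1}=0$ and \eqref{cancel} holds. Let $\kappa=0$. The kernel of $D$ on $E^0$ consists of the fields $\nabla^{1,0}u$ with $\Box u=2u$. They are holomorphic by Lemma \ref{gap}, so $h^0=n^{0,0}$. The kernel of $D$ on real vector fields consists of the fields $\nabla u+J\nabla v$, where $u,v$ are real functions in the same eigenspace. It contains every Killing field by Lemma \ref{gauge}. The field $J\nabla v$ is Killing, and $\nabla u$ is Killing only for $u=0$. Hence $k=n^{0,0}$, and \eqref{cancel} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
The operator $A$ is nonnegative, and $\Ric$ lies in the $(-2)$-eigenspace of $D$ on $\ker\dv_f$. So the theorem follows from Proposition \ref{count}.
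\end{proof}

The eigentensors which come from $A$ can be written down. For a real function $w$ with $Aw=\mu w$ and $0<\mu<2$, define a $J$-invariant symmetric tensor $h_w$ by
\begin{equation}\label{hw}
h_w(J\cdot,\cdot)=\eta_w:=e^f*(\sqrt{-1}\partial\db w).
\end{equation}
Then $\delta_f\eta_w=0$, that is, $\dv_fh_w=0$. By \eqref{star}, $Dh_w=(\mu-2)h_w$. The map $w\mapsto h_w$ is injective, so by Proposition \ref{count} it is an isomorphism onto the $(\mu-2)$-eigenspace of $D$ in $\mathcal V$. These directions leave the set of K\"ahler metrics.

\begin{lem}\label{nonK}
Suppose that $g$ is not Einstein and $w\neq0$ is as above. Let $g_i=g+\epsilon_ih_w+o(\epsilon_i)$ in $C^1$, where $\epsilon_i\to0$ and $\epsilon_i\ne0$. Then for large $i$ the metric $g_i$ is not K\"ahler for any complex structure.
\end{lem}

\begin{proof}
By Stokes' formula, every closed $2$-form $\xi$ satisfies
\begin{equation}\label{orth}
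(\xi,\eta_w)=\int_M\xi\wedge\sqrt{-1}\partial\db w=0 .
\end{equation}
The only $g$-parallel real $2$-forms are the multiples of $\omega$. Indeed, there is no parallel $(2,0)$-form, and a second parallel $(1,1)$-form would split $M$ as $\CP^1\times\CP^1$, whose soliton is Einstein.

Suppose that, along a subsequence, $g_i$ is K\"ahler with complex structure $J_i$ and K\"ahler form $\omega_i$. Then $\nabla^g\omega_i=O(\epsilon_i)$. On the orthogonal complement of $\omega$ we have $\|\xi\|_{C^0}\le C_0\|\nabla^g\xi\|_{C^0}$, by the Arzel\`a--Ascoli theorem. Hence $\omega_i=a_i\omega+O(\epsilon_i)$ for constants $a_i$. Comparing lengths, and replacing $J_i$ by $-J_i$ if necessary, we get $a_i=1+O(\epsilon_i)$. So $J_i-J=O(\epsilon_i)$. Since $J_i^2=J^2$, the difference $J_i-J$ anticommutes with $J$ up to $O(\epsilon_i^2)$. It follows that the $(1,1)$-part of $\omega_i=g_i(J_i\cdot,\cdot)$ is $\omega+\epsilon_i\eta_w+o(\epsilon_i)$. Now \eqref{orth} with $\xi=\omega_i-\omega$ gives $\epsilon_i\|\eta_w\|^2=o(\epsilon_i)$, a contradiction.
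\end{proof}

\section{In case of the Koiso--Cao soliton}

We recall the metric of \cite{Ko2}, \cite{Ca} in its moment coordinate $x\in[-1,1]$. Let $g_{S^2}$ be the unit round metric, and let $\theta$ be the invariant connection form of the Hopf bundle, with period $2\pi$ and $d\theta=\frac12\omega_{S^2}$. The complement in $M$ of the two spheres $\{x=\pm1\}$ is $(-1,1)\times S^3$, and there
$$g=\frac{dx^2}{\Theta}+\Theta\,\theta^2+\frac p2\,g_{S^2},\qquad p=2+x,\qquad f=cx .$$
The constant $c$ and the function $\Theta$ are determined by
\begin{equation}\label{theta}
\int_{-1}^1xp\,e^{-cx}dx=0,\qquad \Theta(x)=\frac2{p(x)}\int_x^1t\,p(t)\,e^{-c(t-x)}dt .
\end{equation}
Thus $\Theta>0$ on $(-1,1)$, $\Theta(\pm1)=0$, and
\begin{equation}\label{ode}
(p\Theta e^{-cx})'=-2xp\,e^{-cx},\qquad\text{that is,}\qquad \Theta'+\frac\Theta p=c\Theta-2x .
\end{equation}
We need only the following rough bounds.

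\begin{lem}\label{c}
We have $0<c<\frac23$, and $\Theta\ge x(1-x)$ on $[-1,1]$.
\end{lem}

\begin{proof}
The function $F(s)=\int_{-1}^1xp\,e^{-sx}dx$ is strictly decreasing, and $F(0)>0$. For $s>0$,
$$F(s)=\int_{-1}^1(x^2\cosh sx-2x\sinh sx)\,dx\le\tfrac23(\cosh s-2s).$$
Since $\cosh\frac23<\frac43$, we get $F(\frac23)<0$. This proves the first claim. The second is clear for $x\le0$. For $x\ge0$, \eqref{theta} and $e^{2/3}<2$ give
$$\Theta\ge e^{-c}(1-x^2)\ge\tfrac12(1+x)(1-x)\ge x(1-x).\qedhere$$
\end{proof}

We now separate variables. The space $L^2(S^3)$ is the sum of spaces $H_{j,m}$ of dimension $2j+1$, where $m\in\mathbb Z$ and $j=\frac{|m|}2,\frac{|m|}2+1,\dots$. On $H_{j,m}$ the Hopf circle acts with weight $m$, and the horizontal Laplacian over $g_{S^2}$ has eigenvalue $j(j+1)-\frac{m^2}4$. By \eqref{ode}, for $Y\in H_{j,m}$ we have $A(w(x)Y)=(A_{j,m}w)Y$, where
\begin{equation}\label{Ajm}
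\begin{aligned}
A_{j,m}w&=-\Theta w''+2(x-c\Theta)w'+V_{j,m}w,\\
V_{j,m}&=\frac{m^2}\Theta+\frac2p\Big(j(j+1)-\frac{m^2}4\Big).
\end{aligned}
\end{equation}
This operator is symmetric for the measure $d\sigma=p\,e^{cx}dx$, with quadratic form
$$Q_{j,m}(w)=\int_{-1}^1(\Theta w'^2+V_{j,m}w^2)\,d\sigma .$$
By an eigenvalue of $A_{j,m}$ we mean an eigenvalue of $A$ on the corresponding summand of $L^2(M)$.

\begin{lem}\label{m}
If $m\ne0$, all eigenvalues of $A_{j,m}$ are greater than $2$.
\end{lem}

\begin{proof}
We have $V_{j,m}\ge V_{1/2,1}=\frac1\Theta+\frac1p$. Choose $G>0$ on $(-1,1)$ with $G'/G=1/\Theta$. By \eqref{ode} and \eqref{Ajm}, for any function $\psi(x)$,
$$G^{-1}A_{1/2,1}(G\psi)=-\Theta\psi''-2(1-x+c\Theta)\psi'-c\psi .$$
Take $w_0=G\psi$ with $\psi=(1-x)e^{-cx/2}$. Then by Lemma \ref{c},
$$\frac{A_{1/2,1}w_0}{w_0}=2+c\Big(\frac{\Theta}{1-x}-x\Big)+\frac34c^2\Theta\ \ge\ 2+\frac34c^2\Theta .$$
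We apply Barta's argument \cite{Ba}. If $w$ has compact support in $(-1,1)$, integration by parts gives
$$Q_{1/2,1}(w)=\int_{-1}^1\Big(\Theta w_0^2\big((w/w_0)'\big)^2+\frac{A_{1/2,1}w_0}{w_0}\,w^2\Big)d\sigma .$$
Hence $Q_{j,m}(w)\ge\int(2+\frac34c^2\Theta)w^2d\sigma$. The spheres $\{x=\pm1\}$ have real codimension two. So a logarithmic cut-off in $x$ extends this inequality to every $w$ for which $wY$ is smooth on $M$, and in particular to eigenfunctions.
\end{proof}

\begin{lem}\label{radial}
All nonzero eigenvalues of $A_{0,0}$ are greater than $2$.
\end{lem}

\begin{proof}
We differentiate the eigenvalue equation, as in \cite{CW}. Let $A_{0,0}w=\mu w$ with $w$ nonconstant. A smooth invariant function on $M$ is a smooth function of $x\in[-1,1]$. For $y=e^{cx}w'$ the equation reads
$$\mu w=e^{-cx}\big(-\Theta y'+(2x-c\Theta)y\big).$$
Differentiating and using \eqref{ode}, we obtain
\begin{align*}
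\mu y&=-(\Theta y')'+2xy'+(2-c\Theta'-2cx+c^2\Theta)\,y\\
&=-(\Theta y')'+2xy'+\Big(2+\frac{c\Theta}p\Big)y .
\end{align*}
The function $\rho=p\Theta e^{-cx}$ satisfies $\Theta\rho'=-2x\rho$. Multiplying by $y\rho$ and integrating gives
$$(\mu-2)\int_{-1}^1y^2\rho\,dx=\int_{-1}^1\Theta\Big(y'^2+\frac cp\,y^2\Big)\rho\,dx>0.\qedhere$$
\end{proof}

\begin{lem}\label{j}
If $j\ge2$, all eigenvalues of $A_{j,0}$ are at least $4$. The first eigenvalue of $A_{1,0}$ lies in $(0,2)$, and the second is greater than $2$.
\end{lem}

\begin{proof}
For $j\ge2$ we have $V_{j,0}\ge12/p\ge4$. Next, $A_{1,0}=A_{0,0}+4/p$, and the two operators have the same domain. By the min-max principle and Lemma \ref{radial}, the first eigenvalue of $A_{1,0}$ is positive and the second is greater than $2$.

To bound the first eigenvalue from above, take $w=p\,e^{-cx}$. Since $4p-2p^2=-2xp$,
$$Q_{1,0}(w)-2\int_{-1}^1w^2d\sigma=\int_{-1}^1\big(\Theta(1-cp)^2-2xp\big)p\,e^{-cx}dx .$$
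Write $(1-cp)^2=(p-cp^2+\frac13c^2p^3)'$ and integrate by parts using \eqref{ode}. The right side becomes
$$-2c\int_{-1}^1x\,\phi(x)\,p\,e^{-cx}dx,\qquad \phi=p^2-\tfrac13cp^3 .$$
By \eqref{theta} we may replace $\phi(x)$ by $\phi(x)-\phi(0)$. Now $\phi'=p(2-cp)>0$, because $p\le3$ and $c<\frac23$. So $x(\phi(x)-\phi(0))>0$ for $x\neq0$, and the expression is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{m}--\ref{j}, the number $2$ is not an eigenvalue of $A$. Moreover, $A$ has exactly one eigenvalue in $(0,2)$, and its eigenspace is a copy of $H_{1,0}$, the adjoint representation of $SU(2)$. Since $b_2(M)=2$ and $H^1(M,T^{1,0}M)=0$, Theorem \ref{red} gives nullity $0$ and index $1+3=4$.

The first unstable direction is the $\Box$-harmonic $(1,1)$-form orthogonal to the Ricci form. Adding it to $\omega$ changes the K\"ahler class. The other three are the tensors \eqref{hw}, and Lemma \ref{nonK} applies to them.

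Finally, Podest\`a and Spiro proved that a compact shrinking Ricci soliton with no nonzero infinitesimal solitonic deformation is rigid (\cite[Theorem 3.4 and Proposition 4.3]{PS}; see \cite[Section 3]{Kr1} for the formulation in terms of $\mathcal V$). This completes the proof.
\end{proof}

\begin{rem}
The three non-K\"ahler directions break the $U(2)$ symmetry. Among $U(2)$-invariant metrics the index is $1$.
\end{rem}

\section{In case of the Wang--Zhu soliton}

The Wang--Zhu metric is not known explicitly, but it is toric, so integrals of functions of $f$ can be computed. Its moment polygon is
$$P=\{(x,y)\mid |x|\le1,\ |y|\le1,\ x+y\le1\},$$
and $dV$ pushes forward to a multiple of the Lebesgue measure. Up to an additive constant, $f$ is the unique linear function for which $e^{-f}dxdy$ has its barycenter on $P$ at the origin \cite{WZ}. By symmetry, $f=-\gamma(x+y)$, where $\gamma$ is the minimum point of the strictly convex function
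$$Z(s)=\int_Pe^{s(x+y)}dxdy=\int_{-2}^1(2-|t|)e^{st}dt=\frac{e^{-2s}-2+(1+s)e^s}{s^2}.$$

\begin{prop}\label{WZ}
On the Wang--Zhu soliton, $A$ has an eigenvalue in $(0,2)$. Hence the index is at least $3$.
\end{prop}

\begin{proof}
On any soliton \eqref{sol} the function $\Delta_ff+2f$ is constant. Here it is zero, because $\int_Mfe^{-f}dV=0$. So for $w=e^{-f}$,
$$\int_M|\nabla w|^2e^fdV=\int_M|\nabla f|^2e^{-f}dV=2\int_Mf^2e^{-f}dV .$$
Subtract from $w$ its mean with respect to $e^fdV$ and use it as a test function. The first nonzero eigenvalue $\mu_1$ of $A$ then satisfies
\begin{equation}\label{ray}
\mu_1\le\frac{2\gamma^2Z''(\gamma)}{Z(\gamma)-Z(0)^2/Z(-\gamma)} .
\end{equation}
We have $Z(0)=\frac72$, and the formula for $Z$ gives, with errors less than $10^{-4}$,
\begin{align*}
Z(0.43)&=3.3610, & Z'(0.43)&=-0.0065, & Z''(0.43)&=1.3779,\\
Z(-0.43)&=3.9694, & Z'(0.44)&=0.0072, & Z''(0.44)&=1.3731.
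\end{align*}
Thus $0.43<\gamma<0.44$. Since $Z''$ is convex, $\gamma^2Z''(\gamma)<0.44^2\cdot1.38<0.268$. Since $Z$ lies above its tangent line at $0.43$, we have $Z(\gamma)>3.36$. Since $Z$ decreases on $(-\infty,\gamma)$, we have $Z(-\gamma)>3.969$. So the denominator in \eqref{ray} is greater than $3.36-12.25/3.969>0.273$, and $\mu_1<2$. As $b_2(M)=3$, Theorem \ref{red} gives the last claim.
\end{proof}

\section{Non-K\"ahler ancient solutions of the Ricci flow}

Whether the set of K\"ahler metrics attracts nearby Ricci flows is discussed in \cite{IKS}. Kr\"oncke \cite{Kr2} found a non-K\"ahler instability of $\CP^2$, which is detected only by the third variation of $\nu$. At the two non-Einstein solitons the instability is exponential.

\begin{theo}
Let $g$ be the Koiso--Cao soliton or the Wang--Zhu soliton. There is a solution $g_t$, $t\in(-\infty,0]$, of \eqref{flow} which converges to $g$ exponentially fast modulo diffeomorphisms as $t\to-\infty$, and such that for all sufficiently negative $t$ the metric $g_t$ is not K\"ahler for any complex structure.
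\end{theo}

\begin{proof}
We use the standard construction of unstable manifolds. By Lemma \ref{j} or Proposition \ref{WZ}, there is $w\ne0$ with $Aw=\mu w$ and $0<\mu<2$. Put $a=2-\mu$, so that $Dh_w=-ah_w$. Up to time-dependent diffeomorphisms, \eqref{flow} is equivalent to the Ricci--DeTurck equation
$$\partial_t\tilde g=-2\Ric(\tilde g)+2\tilde g+L_{Y-X}\,\tilde g,\qquad Y^k=\tilde g^{ij}(\tilde\Gamma_{ij}^k-\Gamma_{ij}^k),$$
for which $g$ is stationary. For $v=\tilde g-g$ it reads $\partial_tv+Dv=\mathcal Q(v)$. Here $\mathcal Q$ is a smooth function of $(v,\nabla v,\nabla^2v)$ vanishing to second order at $0$.

Choose $b\in(a,2a)$ such that $-b$ is not an eigenvalue of $D$. Let $\mathcal B^l$ be the space of symmetric tensors on $M\times(-\infty,0]$ with finite norm
$$\sup_{t\le0}e^{-bt}\|v\|_{C^{l,\alpha}(M\times[t-1,t])},$$
where the H\"older norms are parabolic. The operator $\partial_t+D$ has a bounded right inverse $S:\mathcal B^0\to\mathcal B^2$. Indeed, apply Duhamel's formula from $t=-\infty$ on the spectral subspace where $D>-b$, and backward from $t=0$ on the finite dimensional subspace where $D<-b$. This gives a weighted $L^2$ bound, and the Schauder estimates give the bound in $\mathcal B^2$.

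Since $a<b<2a$, for small $\epsilon>0$ the map $v_1\mapsto S\mathcal Q(\epsilon e^{at}h_w+v_1)$ is a contraction of the ball of radius $\epsilon$ in $\mathcal B^2$. Its fixed point gives a solution, smooth by parabolic regularity, with
$$\tilde g_t=g+\epsilon e^{at}h_w+O(e^{bt})\quad\text{in }C^{2,\alpha}(M).$$
The theorem now follows from Lemma \ref{nonK}.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{weitz}. For $q=1$, part (i) is a weighted form of Koiso's formula (\cite{Ko1}; cf. \cite{HM2}, \cite{LT}). A change of weight, as in part (ii), is used on symmetric $2$-tensors in \cite{LT}.

We work in unitary frames and write $\nabla=\nabla'+\nabla''$ according to type. A section of $E^q$ has $q$ form slots and one last slot. Let $\Ric_F$ be the sum of the actions of the Ricci endomorphism on the form slots, and let $\Ric_T$ be its action on the last slot. Define $H_F$ and $H_T$ in the same way for $H=\nabla^2f$. Then $\Ric_T+H_T=1$, and
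\begin{equation}\label{comm}
\sum_k[\nabla_k,\nabla_{\bar k}]=\Ric_F+\Ric_T .
\end{equation}

\begin{proof}[Proof of {\rm (i)}]
The terms of $C$ which involve two form slots vanish, since $R_{\bar ab\bar cd}$ is symmetric in $b$ and $d$. The remaining terms are twice the contribution of the curvature of $T^{1,0}M$ to the Bochner--Kodaira formula. So that formula and \eqref{comm} give
\begin{align*}
2(\db\db^*+\db^*\db)&=-2\sum_k\nabla_k\nabla_{\bar k}+2\Ric_F+C\\
&=\nabla^*\nabla+\Ric_F-\Ric_T+C=\Delta_L-2\Ric_T .
\end{align*}
Since $\db_f^*=\db^*+\iota_{X^{0,1}}$, we obtain
$$2(\db\db_f^*+\db_f^*\db)=\Delta_L-2\Ric_T+2\nabla_{X^{0,1}}+2H_F .$$
On the other hand, $D=\Delta_L+\nabla_X+H_F+H_T-2$. Therefore
$$D-2(\db\db_f^*+\db_f^*\db)=\nabla_{X^{1,0}-X^{0,1}}-H_F-H_T .$$
We have $X^{1,0}-X^{0,1}=-\sqrt{-1}JX$, and $L_{JX}=\nabla_{JX}-\sqrt{-1}(H_F+H_T)$ on $E^q$. So the right side is $W$.
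\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Since $q=2$ is the top degree, $\Ric_F=R/2$ and $C=2\Ric_T$. By \eqref{box},
\begin{equation}\label{E2}
(D\varphi,\varphi)=\|\nabla'\varphi\|^2+\|\nabla''\varphi\|^2+((1+2\Ric_T)\varphi,\varphi).
\end{equation}
Now regard $e^{-f}\varphi$ as a $(0,1)$-form in its last slot, with values in the line bundle $\Lambda^{0,2}\cong K_M^{-1}$. Apply the Bochner--Kodaira formula for the measure $e^fdV$. Its zeroth order term is the sum of $\Ric_T$ from $\Lambda^{0,1}$, of $\Ric_T$ from the curvature of $K_M^{-1}$, and of $-H_T$ from the weight. Hence
\begin{equation}\label{BK}
0\le\|\nabla''\varphi-\db f\otimes\varphi\|^2+((3\Ric_T-1)\varphi,\varphi),
\end{equation}
where the norms are again those of $L^2(e^{-f}dV)$. For this measure, the adjoint of $\nabla_k$ is $-(\nabla_{\bar k}-f_{\bar k})$. So by \eqref{comm} and $\sum_kf_{k\bar k}=\frac12\Delta f=2-\frac R2$,
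$$\|\nabla''\varphi-\db f\otimes\varphi\|^2=\|\nabla'\varphi\|^2+((2-R-\Ric_T)\varphi,\varphi).$$
Inserting this into \eqref{BK} gives
$$\|\nabla'\varphi\|^2+((1+2\Ric_T)\varphi,\varphi)\ge(R\varphi,\varphi).$$
Together with \eqref{E2}, this proves (ii).
\end{proof}

\end{document}
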